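\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cs}{C_{\operatorname{sum}}}
\newcommand{\Rm}{R_{\operatorname{mimo}}}
\newcommand{\mb}{\mathbf}
\newcommand{\OF}{\mathcal{O}_F}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}
\title{Approximate Ergodic Capacity of Fading $K$-user $2$-hop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K$ source--destination pairs that communicate through $L$ relays over two hops with i.i.d.\ fading and no channel knowledge at the sources. For all $K$ and $L$, the ergodic sum capacity is within an SNR-independent constant of the cut-set bound whenever the fading coefficient $h$ satisfies $\inf_z\E\log|h-z|>-\infty$. This covers uniform phase fading and every density with finite differential entropy. For $K=L\ge3$, the best earlier guarantee was $o(\log\mathrm{SNR})$; for Rayleigh fading our gap is $3K\log K+7K$ bits. For circularly symmetric fading and $K=L\ge 3$, we determine the order of growth of the gap and show that our condition is also necessary. For two users and two relays, we reduce the known gaps of $4$ bits (uniform phase) and $4.7$ bits (Rayleigh) to $3.17$ and $3.9$ bits. As $L\to\infty$, we reduce the known gaps of $2.6$ and $3.1$ bits to zero. The main scheme matches the channel matrices of both hops to the conjugates of one matrix of algebraic integers.\footnote{Logarithms written $\log$ are to base two, and $\log^+=\max\{\log,0\}$.}
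\end{abstract}

\section{Introduction}
In a two-hop network, relays can make the interference that travels along different paths cancel at the destinations. Jeon, Wang, and Gastpar \cite{JWG} used this effect to approximate the ergodic sum capacity of fading $2$-user networks to within a constant. Their relays hold a signal received through a matrix $\mb H$ until the second hop is close, up to signs, to the adjugate of $\mb H$. This works because the adjugate of a $2\times2$ matrix only rearranges its entries and changes signs. With three or more users and as many relays, that pairing is unavailable, and capacity was known only to within $o(\log\mathrm{SNR})$ \cite{SA}.

This paper \emph{establishes a constant gap for any number of users and relays} and identifies the circularly symmetric fading laws for which such a gap is possible when $K=L\ge3$. Our scheme does not need the second hop to resemble the inverse of the first. It needs only that the two be close to algebraic conjugates of each other. Table~\ref{tab} compares the results with earlier ones.

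\begin{table}[h]
\caption{Gap between sum capacity and the cut-set bound, in bits/sec/Hz. The constant $\kappa$ is defined in \eqref{eq:kappa}.}\label{tab}
\centering
\begin{tabular}{l|l|l|l}
Network & Fading & Earlier & This paper\\\hline\hline
$K=L\ge3$ & $\kappa>-\infty$ & $o(\log P)$ for densities \cite{SA} & $O(K^2(\log K+|\kappa|))$\\
$K=L\ge3$ & Rayleigh & $o(\log P)$ \cite{SA} & $3K\log K+7K$\\
$K=L\ge3$ & circularly symmetric, $\kappa=-\infty$ & $o(\log P)$ for densities \cite{SA} & unbounded, order determined\\\hline
$K=L=2$ & uniform phase & $4$ \cite{JWG} & $2\log3\approx3.17$\\
$K=L=2$ & Rayleigh & $4.7$ \cite{JWG} & $3.9$\\\hline
$L\to\infty$ & uniform phase; Rayleigh & $2.6$; $3.1$ for $K=2$ \cite{JWG} & $0$ for every $K$
\end{tabular}
\end{table}

\subsection{Related Work}
\subsubsection{Degrees of freedom}
Scalar relay gains remove all interference when $L\ge K(K-1)+1$ \cite{RW}. Channel pairing, used for interference channels in \cite{NGJV}, gives full degrees of freedom (DoF) to $K$ users over $K$ hops of isotropic fading \cite{JCJ}. For two hops and $L=K$, full DoF were obtained for $K=2$ in \cite{Gou} and for all $K$ by Shomorony and Avestimehr \cite{SA}, who work with real gains known at all nodes. The same authors showed that, in deterministic networks, full DoF require a zero entry in one hop to be met by a vanishing cofactor in the other \cite{SA2}. Our converse is a noisy, ergodic version of that obstruction.

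\subsubsection{Beyond degrees of freedom}
Niesen, Nazer, and Whiting \cite{NNW} combined channel matching with compute-and-forward \cite{NG}. They obtained a gap of $7K^3+5K\log K$ for Rayleigh networks with a \emph{single} destination and channel knowledge at the sources. Matched filtering at many relays is known to be optimal up to $O(1)$ in MIMO relay networks \cite{BNOP}.

Our scheme uses several known ideas. Fading coefficients were quantized to conjugates of algebraic integers in \cite{LCL}, for a given number field and a given block of fading; here the field is built from the fading law. Lattices were used to convey linear functions of analog signals in \cite{KP} and for analog modulation in \cite{KZ}. Dithered Gaussian shaping comes from \cite{LB,CDL}. The arithmetic step adapts the construction of Fekete and Szeg\H{o} \cite{FS}, extended to number fields by Cantor \cite{Cantor}. In one variable over $\mathbb Q$, the limiting laws of conjugate algebraic integers are characterized in \cite{Smith,OS}.

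\subsection{Paper Organization}
Section~\ref{sec:setup} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:scheme} develops the scheme and its rates, and Section~\ref{sec:gap} derives the gaps, including the converse. Section~\ref{sec:end} lists what remains open. The appendices prove two auxiliary facts.

\section{Problem Formulation}\label{sec:setup}
\subsection{Fading $K$-User $2$-Hop Networks}
Let $K,L\ge2$. The relays and the destinations receive, respectively,
\[
\mb y_R[t]=\mb H[t]\mb x[t]+\mb z_R[t]\in\mathbb C^L,\qquad \mb y[t]=\mb G[t]\mb x_R[t]+\mb z[t]\in\mathbb C^K .
\]
All noise entries are independent $\mathcal{CN}(0,1)$. All entries of $\mb H[t]$ and $\mb G[t]$, over all $t$, are independent copies of a variable $h$ with $\E|h|^2=1$. As in \cite{JWG}, the relays and destinations learn both matrices at time $t$, and the sources never do. Each source and relay has power at most $P$, averaged over the block.

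Call a random quantity $X$ \emph{tame} if $\E\log(1+\|X\|)<\infty$. For a tame complex variable $\xi$ and a random element $Z$, define
\begin{equation}\label{eq:kappa}
\kappa(\xi\mid Z):=\inf_{\zeta}\E\log|\xi-\zeta(Z)|,\qquad \kappa:=\kappa(h)=\inf_{z\in\mathbb C}\E\log|h-z|\le0,
\end{equation}
where $\zeta$ runs over bounded measurable functions. Enlarging $Z$ cannot increase $\kappa(\xi\mid Z)$, and adjoining independent randomness does not change it.

\subsection{Ergodic Sum Capacity}
Source $i$ has a uniform message $W_i$ of rate $R_i$ for destination $i$, and the messages are independent. The supremum of $\sum_iR_i$ over code sequences with vanishing error probability is $\Cs$. Put $k:=\min\{K,L\}$ and $\bar k:=\max\{K,L\}$. The cut across the first hop, followed by the inequalities of Hadamard and Jensen, gives
\begin{equation}\label{eq:cut}
\Cs\le\Rm:=\E\log\det(\mb I+P\mb H\mb H^\dagger)\le k\log(1+\bar kP).
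\end{equation}

\section{Main Results}\label{sec:main}
\subsection{Achievable Sum Rate}
When $K=L=2$, write $\Delta:=|\det\mb H|^2$ and $r:=|h_{1,2}|^2+|h_{2,2}|^2$.

\begin{theorem}\label{th:rate}
Let $\kappa>-\infty$. Then $k$ users can simultaneously achieve every nonnegative rate below $R$ in each of the following cases.
\begin{enumerate}
\item[(a)] For any fading law, $R=\log P-2(k+1)\log k-(2|\kappa|+1)k-6$.
\item[(b)] For Rayleigh fading, $R=\log(P/k^2)-6$.
\item[(c)] For $K=L=2$ and circularly symmetric $h$,
\begin{equation}\label{eq:two}
R=\E\log\Big(1+\frac{P\Delta}{r+\tau}\Big)\quad\text{for any $\tau>0$ with}\quad \E\log\frac{P\Delta+r+\tau}{P\tau}<2\kappa .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:scheme}.\end{IEEEproof}

For comparison, the rate of \cite[Theorem 1]{JWG} with two relays is the first expression in \eqref{eq:two} with $\tau=2+1/P$.

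\subsection{Approximate Ergodic Sum Capacity for All $K$ and $L$}
\begin{theorem}\label{th:gap}
If $\kappa>-\infty$, then for all $P>0$,
\[
\Rm-\Cs\le k^2(3\log k+2|\kappa|+5)+k\log\bar k .
\]
For Rayleigh fading, $\Rm-\Cs\le k\log(k^2\bar k)+7k$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:all}.\end{IEEEproof}

\begin{example}[Laws with finite $\kappa$]
If $h$ is circularly symmetric, Jensen's formula gives $\kappa=\E\log|h|$. Thus $\kappa=0$ for uniform phase fading. For Rayleigh fading $-2\kappa=\gamma\log e\approx0.833$, where $\gamma$ is Euler's constant. Any density $f$ with finite differential entropy also has $\kappa>-\infty$, without any symmetry: integrate $fu\le f\ln f-f+e^u$, with $u=\ln(1/|x-z|)$, over $|x-z|<1$.
\end{example}

The hypothesis of Theorem~\ref{th:gap} cannot be dropped.

\begin{theorem}\label{th:sharp}
Let $K=L\ge3$, and let $h$ be circularly symmetric and almost surely nonzero. Put $D(P):=\E\min\{\log^+(1/|h|^2),\log P\}$. There is a constant $c$, depending only on $K$ and the law of $h$, such that for all $P\ge1$,
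\[
\tfrac12D(P)-c\le\Rm-\Cs\le c\,(1+D(P)).
\]
In particular, the gap is bounded in $P$ if and only if $\E\log|h|>-\infty$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:all}.\end{IEEEproof}

\begin{example}[A density with unbounded gap]
Take a circularly symmetric density with $\Pr[|h|^2<2^{-u}]=1/\log u$ for large $u$. The gap then has order $\log P/\log\log P$. Slower decay brings it as close to order $\log P$ as desired. So the $o(\log P)$ guarantee is the best one that holds for all densities.
\end{example}

\subsection{Approximate Ergodic Sum Capacity for $K=L=2$}
\begin{theorem}\label{th:two}
Let $K=L=2$. For all $P>0$, the gap $\Rm-\Cs$ is at most $2\log3$ for uniform phase fading and at most $3.9$ for Rayleigh fading.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:two}.\end{IEEEproof}

Neither bound can come from a finer analysis of the scheme in \cite{JWG}, whose gaps tend to $4$ and to about $4.07$ as $P\to\infty$.

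\subsection{Ergodic Sum Capacity as $L\to\infty$}
\begin{theorem}\label{th:large}
Fix $K$, $P>0$, and any circularly symmetric fading law. As $L\to\infty$,
\[
\Cs=K\log(1+LP)+o(1),\qquad\text{and hence}\qquad \Rm-\Cs\to0 .
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:large}.\end{IEEEproof}

\section{Arithmetic Interference Neutralization}\label{sec:scheme}
We activate only $k$ users and $k$ relays, so in this section $K=L$.

\subsection{High-Level View}
Destination $i$ would be free of interference if it knew $[\mb H^{-1}\mb y_R]_i$. The second hop instead forms combinations with the matrix $\mb G$. We construct a number field $F$ and one matrix $\mb A$ over its ring of integers $\OF$. Half of the conjugates of $\mb A$ are distributed nearly like a multiple of $\mb H^{-1}$, and the other half nearly like $\mb G$.

Each relay picks a point of a lattice that is invariant under $\OF$. Half of the coordinates of this point describe the relay's observation, and the relay transmits the other half. Row $i$ of $\mb A$ combines the relays' points into another lattice point. Destination $i$ sees half of its coordinates accurately enough to identify it, and so learns the other half, which is the desired signal.

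The following conventions apply throughout. The sources use independent i.i.d.\ $\mathcal{CN}(0,P)$ codebooks, and the relays forward each block during the next one. Power constraints are enforced by an arbitrarily small backoff and by silencing a node that exhausts its energy. Relays and destinations share randomness, which is fixed at the end to a realization with small error probability.

\subsection{Matching Channels to Algebraic Integers}
All number fields below are totally complex. We write $\Sigma_F$ for a set containing one embedding $F\to\mathbb C$ from each conjugate pair.

\begin{lemma}\label{lem:alg}
Let $J$ be constant or uniform on $\{1,2\}$. Let $\mb X$ be a tame random matrix such that $\kappa(X_{il}\mid J,\text{the other entries})>0$ for all $i,l$. For every $\eta>0$ there are a number field $F$, a matrix $\mb A$ over $\OF$, and a random \emph{label} $\sigma$, jointly distributed with $(J,\mb X)$, such that $\sigma$ is uniform on $\Sigma_F$, $\sigma$ determines $J$, and
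\[
\E\log(1+\|\sigma(\mb A)-\mb X\|)<\eta .
\]
\end{lemma}
\begin{IEEEproof}See Appendix I.\end{IEEEproof}

Call two tame random $K\times K$ matrices $(\mb T,\mb M)$ \emph{matched} if the conclusion of Lemma~\ref{lem:alg} holds when $\mb X$ has the law of $\mb T$ given $J=1$ and that of $\mb M$ given $J=2$. Put $\kappa(\mb T):=\min_{i,l}\kappa(T_{il}\mid\text{the other entries})$. We use three facts.
\begin{enumerate}
\item[(F1)] If $\kappa(\mb T)+\kappa(\mb M)>0$, then $(\mb T,\mb M)$ is matched. This is Lemma~\ref{lem:alg}.
\item[(F2)] If $(\mb T,\mb M)$ is matched, so is $(\adj\mb T,\adj\mb M)$. Indeed, $\adj\mb A$ is a matrix over $\OF$, and $\|\adj\mb X'-\adj\mb X\|\le C_K\|\mb X'-\mb X\|(1+\|\mb X\|+\|\mb X'-\mb X\|)^{K-2}$.
\item[(F3)] If $\mb S$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, then $\kappa(\mb S^{-1})>-\log(3K)$. This is proved in Appendix II.
\end{enumerate}

The approximation error is harmless at any fixed $P$. Let $\varrho,Y\ge0$ be tame with a fixed joint law, and let $\mathcal E_\eta\ge0$ satisfy $\E\log(1+\mathcal E_\eta)\to0$. Then
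\begin{equation}\label{eq:cont}
\limsup_{\eta\to0}\E\log(\varrho+Y\mathcal E_\eta)\le\E\log\varrho .
\end{equation}
To see this, bound the integrand by $\log(\varrho+\epsilon Y)$ when $\mathcal E_\eta\le\epsilon$. The complementary event has vanishing probability, and there the integrand is at most $\log[(1+\varrho)(1+Y)(1+\mathcal E_\eta)]$. Then let $\epsilon\downarrow0$. We apply \eqref{eq:cont} to conditional standard deviations of signals that depend affinely on an approximated matrix.

\subsection{Lattice Relaying}
\subsubsection{The lattice}
Index the coordinates of $\mathbb C^N$, where $N=m|\Sigma_F|$, by pairs $t=(\sigma,j)$ with $\sigma\in\Sigma_F$ and $j\le m$. Let $\alpha\in\OF$ act on coordinate $(\sigma,j)$ as multiplication by $\sigma(\alpha)$. We use Siegel's mean value formula over number fields; see \cite[Section 2]{GSV}. For $m\ge2$ and $V>0$, it provides a random $\OF$-invariant lattice $\Lambda\subset\mathbb C^N$ of covolume $V$ such that, for all measurable $f\ge0$,
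\begin{equation}\label{eq:siegel}
\E\sum_{\lambda\in\Lambda\setminus\{0\}}f(\lambda)=\frac1V\int_{\mathbb C^N} f .
\end{equation}

\begin{lemma}\label{lem:lat}
Fix $F$ and $\delta>0$, take $V=(\pi e)^Ne^{-\delta N/2}$, and let $m\to\infty$.
\begin{enumerate}
\item[(a)] For $w\sim\mathcal{CN}(0,\mb I_N)$, the total variation distance between $w\bmod\Lambda$ and the uniform law on $\mathbb C^N/\Lambda$ tends to zero in expectation over $\Lambda$.
\item[(b)] Let $\nu\in\mathbb C^N$ and $v\in(0,\infty)^N$ be random and independent of $\Lambda$. Suppose that $\sum_t|\nu_t|^2/v_t\le(1+\delta/4)N$ and $\sum_t\ln v_t\le-\delta N$ with probability tending to one. Then $\nu$ can be recovered from $(\Lambda,v,\nu\bmod\Lambda)$ with probability tending to one.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Let $\phi$ be the density of $w$ conditioned on $\|w\|^2\ge N-N^{2/3}$, an event of probability $1-o(1)$. Then $\sup\phi\le(\pi e)^{-N}e^{o(N)}$. Relative to the uniform law, the reduction of $\phi$ has density $V\sum_\lambda\phi(x+\lambda)$. Its mean is one, and its mean square is $V\sum_\lambda\int\phi(x)\phi(x+\lambda)\,dx$. By \eqref{eq:siegel}, the latter has expectation $1+V\int\phi^2\le1+V\sup\phi\to1$. Apply the Cauchy--Schwarz inequality.

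(b) When $\sum_t\ln v_t\le-\delta N$, the ellipsoid $\sum_t|z_t|^2/v_t\le(1+\delta/4)N$ has volume at most $(\pi e)^N(1+\delta/4)^N\prod_tv_t\le Ve^{-\delta N/4}$. By \eqref{eq:siegel}, it contains a point of $\nu+\Lambda$ other than $\nu$ with probability at most $e^{-\delta N/4}$.
\end{IEEEproof}

Suppose that relay $l$ holds $u_l\in\mathbb C^N$, draws a fresh $w_l\sim\mathcal{CN}(0,\mb I_N)$, and reveals $d_l=u_l+w_l\bmod\Lambda$ to the destinations for free. Call this the \emph{ideal system}. In the actual system, $d_l$ is a shared uniform dither, and the relay draws $w_l$ from $d_l-u_l+\Lambda$ with probabilities proportional to $e^{-\|w_l\|^2}$. The conditional law of $w_l$ given $d_l$ and all earlier variables is the same in both systems. By Lemma~\ref{lem:lat}(a), the two joint laws therefore differ by $o(1)$ in total variation. This holds for arbitrary $u_l$, and hence for any fixed number of successive draws with independent lattices. \emph{From now on we analyze the ideal system.}

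Since $\Lambda$ is $\OF$-invariant, destination $i$ knows the coset modulo $\Lambda$ of
\begin{equation}\label{eq:s}
s_i:=\sum_lA_{il}(u_l+w_l).
\end{equation}
If it also has an estimate of $s_i$ whose error satisfies the conditions of Lemma~\ref{lem:lat}(b), it recovers $s_i$ exactly.

\subsubsection{Transmission scheme}
Consider two equally long i.i.d.\ sequences of slots. Each slot has a state that the relays and destinations learn when the slot occurs. Given the states, all signals are centered, jointly Gaussian, and independent across slots, with tame variances.
\begin{itemize}
\item In a \emph{data slot}, the state determines a matrix $\mb T$. The relays hold the entries of a vector $\mb u$ and draw $\mb w\sim\mathcal{CN}(0,\mb I_K)$. Let $v_i$ be the conditional variance of $[\mb T(\mb u+\mb w)]_i$.
\item In a \emph{carrier slot}, the state determines a matrix $\mb M$. The relays draw $\mb w'\sim\mathcal{CN}(0,\mb I_K)$, and destination $i$ obtains an estimate of $[\mb M\mb w']_i$ with conditional error variance $v_i'$.
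\end{itemize}
For example, a use of the second hop with $\mb x_R=\sqrt P\,\mb w'$ is a carrier slot with $\mb M=\mb G$ and $v_i'=1/P$.

\begin{lemma}\label{lem:emu}
Suppose that $(\mb T,\mb M)$ is matched and that $\E\log v_i+\E\log v_i'<0$ for every $i$. Then, with probability tending to one, each destination $i$ can learn $[\tilde{\mb T}(\mb u+\mb w)]_i$ in all data slots. Here $\tilde{\mb T}$ is a function of the slot's state and of shared randomness drawn afresh for each slot, and $\E\log(1+\|\tilde{\mb T}-\mb T\|)$ is as small as desired.
\end{lemma}
\begin{IEEEproof}
Take $F$ and $\mb A$ for a small $\eta$. Label each data slot using the conditional law of $\sigma$ given $J=1$ and $\mb X=\mb T$, and set $\tilde{\mb T}=\sigma(\mb A)$. Label each carrier slot likewise, with $J=2$ and $\mb X=\mb M$. The two kinds of labels are uniform on complementary halves of $\Sigma_F$.

Assign the $j$th slot with label $\sigma$ to coordinate $(\sigma,j)$. Choose $m$ slightly above the expected number of slots per label. With probability tending to one, every slot is then assigned and only $o(N)$ coordinates are idle. Let $u_l$ contain relay $l$'s signals on the data coordinates and zeros elsewhere. The coordinates of $w_l$ serve as its entries of $\mb w$ and $\mb w'$. Thus $w_l$ can be drawn before the carrier states are known.

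On a carrier coordinate, destination $i$ estimates \eqref{eq:s} by its estimate of $[\mb M\mb w']_i$. Elsewhere it uses zero. Given the states and labels, the errors are independent Gaussians. Let $v_t$ be the error variance on coordinate $t$ plus a small constant. Idle coordinates have bounded $v_t$. By the hypothesis, \eqref{eq:cont}, and the law of large numbers, there is $\delta>0$ such that $\sum_t\ln v_t\le-\delta N$ with probability tending to one, once $\eta$ and the added constant are small. The other condition of Lemma~\ref{lem:lat}(b) follows from Chebyshev's inequality. So destination $i$ recovers $s_i$, whose data coordinates are the claimed signals.
\end{IEEEproof}

\subsection{Achievable Rate}
We now prove Theorem~\ref{th:rate}. Suppose that a destination estimates $x_i$ in i.i.d.\ slots with mean square error $\varepsilon$ given the state. The mutual information is then at least $\E\log(P/\varepsilon)$, and random coding achieves all smaller rates. Applying \eqref{eq:cont} to the optimal linear estimator for $\mb T$, we may compute this rate with $\mb T$ in place of $\tilde{\mb T}$.

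The determinant is affine in each entry, so conditioning on all but one entry and using induction gives
\begin{equation}\label{eq:det}
\E\log|\det\mb H|\ge K\kappa .
\end{equation}
Let $\rho$ be the squared norm of row $i$ of $\mb H^{-1}$. Take the first-hop slots as data slots, with $\mb u=c\,\mb y_R$ and $\mb T=\varphi\mb H^{-1}$. Here $c>0$, and $\varphi$ is a constant or a constant multiple of $\det\mb H$. Then $[\mb T(\mb u+\mb w)]_i/\varphi$ equals $cx_i$ plus independent noise of variance $(1+c^2)\rho$. Put
\[
\psi(c):=\E\log\big[|\varphi|^2\big(c^2P+(1+c^2)\rho\big)\big].
\]
Suppose that matched carrier slots with $\E\log v'_i\le\ell$ are available. Whenever $\psi(c)<-\ell$, Lemma~\ref{lem:emu} gives every user the rate $\psi(c)-\psi(0)-\log(1+c^2)$. Suppose also that
\begin{equation}\label{eq:side}
\ell+\E\log|\varphi|^2+\log P\ge0 .
\end{equation}
Then $\psi(1)\ge-\ell$. Letting $c$ increase to the root of $\psi(c)=-\ell$, which is at most one, we achieve all rates below
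\begin{equation}\label{eq:R}
-\ell-\E\log(|\varphi|^2\rho)-1 .
\end{equation}
If there is no positive root, then $\psi(0)\ge-\ell$ and \eqref{eq:R} is negative, so the claim is vacuous.

\subsubsection{Proof of part (b)}
Let $a:=3K2^{-\kappa}$. By (F1) and (F3), $(a\mb H^{-1},\mb G)$ is matched. Use the second hop as the carrier, with $\varphi=a$ and $\ell=-\log P$. Then \eqref{eq:side} holds. For Rayleigh fading $1/\rho$ is a unit exponential variable, so $\E\log\rho=\gamma\log e$. Hence \eqref{eq:R} equals
\[
\log(P/K^2)-2\log3-2\gamma\log e-1>\log(P/K^2)-6 .
\]

\subsubsection{Proof of part (a)}
For a general law, $\kappa(\mb H^{-1})$ may be $-\infty$. We therefore apply Lemma~\ref{lem:emu} twice, passing through \emph{virtual slots}. The state of a virtual slot is a Gaussian matrix $\mb S$ as in (F3), drawn from the shared randomness. Let
\[
a:=3K2^{-\kappa},\qquad b:=2^{1/2-\kappa},\qquad c_0^2:=P/(4a^2).
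\]
We may assume $c_0\ge1$, since otherwise the rate in (a) is negative.

First, we turn the virtual slots into carriers. Let $\mb w'$ be the Gaussian vector that the relays draw in such a slot. Treat the slot as a data slot with $\mb u=c_0\mb w'$ and $\mb T=a\mb S^{-1}$, carried by the second hop. The pair $(a\mb S^{-1},\mb G)$ is matched by (F1) and (F3), and
\[
\E\log v_i+\E\log v_i'=\log\frac{a^2(1+c_0^2)}{P}+\gamma\log e\le-1+\gamma\log e<0 .
\]
So destination $i$ learns $[a\mb S^{-1}(c_0\mb w'+\mb w)]_i$, up to an arbitrarily small error in the matrix. Multiplying by $\det\mb S/(ac_0)$ gives an estimate of $[(\adj\mb S)\mb w']_i$ with error $[(\adj\mb S)\mb w]_i/c_0$. A row of $\adj\mb S$ has expected squared norm $K!<K^K$. By \eqref{eq:cont}, the virtual slots are therefore carrier slots with $\mb M=\adj\mb S$ and
\[
\E\log v_i'\le\ell:=K\log K-\log c_0^2 .
\]
Decoding fails in this step with vanishing probability, so in the next step we may treat its output as correct.

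Second, we use these carriers for the first-hop slots, with an independent lattice. Since $\kappa(b\mb H)+\kappa(\mb S)=(1-\gamma\log e)/2>0$, facts (F1) and (F2) show that $(\adj(b\mb H),\adj\mb S)$ is matched. This corresponds to $\varphi=b^{K-1}\det\mb H$. By \eqref{eq:det}, the left side of \eqref{eq:side} is at least $K\log K+\log(36K^2)+K-1>0$. By Hadamard's inequality, a row of $\adj\mb H$ has expected squared norm at most $K^K$. Thus \eqref{eq:R} is at least
\[
\log c_0^2-2K\log K-2(K-1)\log b-1=\log P-2(K+1)\log K+(2\kappa-1)K-\log36 ,
\]
which proves (a).

\subsubsection{Proof of part (c)}
Here $\adj\mb H$ and $\mb G$ have the same law, so one lattice coordinate can serve both hops. Choose $a>2^{-\kappa}$ such that
\begin{equation}\label{eq:hyb}
\E\log\frac{a^2(P\Delta+r+\tau)}{P\tau}<0 .
\end{equation}
Apply Lemma~\ref{lem:alg} to $\mb X=a\adj\mb H$ with $J$ constant. Label the first-hop slots through $a\adj\mb H$ and the second-hop slots through $a\mb G$. In each hop, assign the $j$th slot with label $\sigma$ to coordinate $(\sigma,j)$. Take $m$ slightly below the expected count, and discard the vanishing fraction of surplus slots.

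The relays set $\mb u=\mb y_R/\sqrt{P\tau}$ and transmit $\sqrt P\,\mb w$. Destination $i$ estimates \eqref{eq:s} by $ay_i/\sqrt P$. On each coordinate the error is
\[
\nu=\frac a{\sqrt{P\tau}}\Big(x_i\det\mb H+[(\adj\mb H)\mb z_R]_i-\sqrt\tau\,z_i\Big)+[(\sigma(\mb A)-a\adj\mb H)\mb u]_i+[(\sigma(\mb A)-a\mb G)\mb w]_i .
\]
The last two terms are negligible by \eqref{eq:cont}. The expected log-variance of the first term is the left side of \eqref{eq:hyb}. As in Lemma~\ref{lem:emu}, the destination therefore recovers $\nu$. It decodes its message from $\nu$, whose signal-to-noise ratio is distributed as $P\Delta/(r+\tau)$ in the limit $\eta\to0$. This completes the proof of Theorem~\ref{th:rate}.

\section{Approximate Capacity Characterization}\label{sec:gap}
\subsection{Approximate Capacity for All $K$ and $L$}\label{sec:all}
\subsubsection{Proof of Theorem~\ref{th:gap}}
If $\bar kP\le1$, then \eqref{eq:cut} gives $\Rm\le k$. Otherwise $\Rm\le k(\log P+\log\bar k+1)$. Subtract $k$ times the rate in part (a) or (b) of Theorem~\ref{th:rate}. In the first case, use $2(k+1)\le3k$ and $k+7\le5k$.

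\subsubsection{Proof of Theorem~\ref{th:sharp}}
Let $P\ge1$. Put $q(u):=\Pr[|h|^2<2^{-u}]$, so that $q(u)\downarrow0$ and $D(P)=\int_0^{\log P}q(u)\,du$. For a $j\times j$ fading matrix $\mb H_j$, define
\[
d_j:=j\log P-\E\log\det(\mb I+P\mb H_j\mb H_j^\dagger).
\]
Terms written $O(1)$ do not depend on $P$.

\emph{An outer bound.} We claim that
\begin{equation}\label{eq:outer}
\Cs\le K\log P-d_1+d_{K-1}+O(1).
\end{equation}
Consider a reliable code of length $n$, and condition throughout on all channel matrices. Let $U_l$ be the block sent by relay $l$ and $Y_i$ the block received by destination $i$. The subscript $*$ collects the indices $2,\dots,K$. Let $p_t$ be the conditional expectation of $\|\mb x_R[t]\|^2$, so that $\sum_t\E p_t\le nKP$. By Fano's inequality,
\begin{equation}\label{eq:fano}
nR_1-o(n)\le I(W_1;U_1\mid W_*)+I(W_1;Y_*\mid U_1,W_*)+I(W_1;Y_1\mid Y_*,U_1,W_*).
\end{equation}
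Since $U_1$ is a function of relay $1$'s observation and the sources do not know the channel, the first term is at most $n\E\log(1+P|h|^2)=n(\log P-d_1)$.

The second term is at most
\[
I(U;Y_*\mid W_*)=I(U;Y_*)-I(W_*;Y_*)\le n(K-1)\log P-n\sum_{i\ge2}R_i+nO(1).
\]
Here we used Fano's inequality and the bound $1+\|\mb g\|^2p_t\le(1+\|\mb g\|^2)(1+p_t)$ for each row $\mb g$ of $\mb G$.

For the third term, let $\mb G''$ consist of columns $2,\dots,K$ of $\mb G$. Write $\mb g$ for its first row and $\mb G'$ for the remaining square block. Remove the contribution of $U_1$ from all outputs, and subtract from the first output a row vector $\boldsymbol\beta$ times the others. What remains has second moment at most
\[
1+\|\boldsymbol\beta\|^2+p_t\|\mb g-\boldsymbol\beta\mb G'\|^2\le(1+p_t/P)\big(1+\|\boldsymbol\beta\|^2+P\|\mb g-\boldsymbol\beta\mb G'\|^2\big).
\]
The minimum of the last factor over $\boldsymbol\beta$ is the Schur complement $\det(\mb I+P\mb G''{\mb G''}^\dagger)/\det(\mb I+P\mb G'{\mb G'}^\dagger)$. The numerator has expected logarithm at most $(K-1)\log(1+KP)$. The Gaussian maximum entropy bound now shows that the third term is at most $n(d_{K-1}+O(1))$. Adding the three bounds proves \eqref{eq:outer}.

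\emph{The lower bound on the gap.} Since $\Rm=K\log P-d_K$, we obtain
\begin{equation}\label{eq:diff}
\Rm-\Cs\ge d_1-d_{K-1}-d_K-O(1).
\end{equation}
From $1/P+|h|^2\le2\max\{1/P,|h|^2\}$ and $\E\log^+|h|^2\le1$, we get $d_1\ge D(P)-2$.

Now let $j\ge2$. Fix the moduli of the entries of $\mb H_j$ and average over the phases. By repeated use of Jensen's formula, the mean log-modulus of a minor is at least the log-modulus of any one of its monomials. Moreover, $\det(P^{-1}\mb I+\mb H_j\mb H_j^\dagger)$ is the sum of $P^{s-j}|\text{minor}|^2$ over all minors of all sizes $s\ge0$. Hence, for every permutation $\pi$, its mean logarithm is at least $\sum_i\log\max\{|h_{i,\pi(i)}|^2,1/P\}$.

Take the better of the identity and a cyclic shift, which use disjoint entries. With $X_i,X_i'$ independent copies of $\min\{\log^+(1/|h|^2),\log P\}$, this yields
\[
d_j\le\E\min\Big\{\sum_{i=1}^jX_i,\sum_{i=1}^jX_i'\Big\}\le j^2\E\min\{X_1,X_1'\}=j^2\int_0^{\log P}q(u)^2\,du .
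\]
For large $u$ we have $2K^2q(u)^2\le q(u)/2$. So \eqref{eq:diff} is at least $D(P)/2-O(1)$.

\emph{The upper bound on the gap.} It suffices to treat large $P$, so assume $q(\log P)\le1/2$. In each hop, let the relays and destinations retain only the slots in which every gain satisfies $|h|^2\ge1/P$. The sources use i.i.d.\ codebooks and need not know which slots these are. The retained fraction is at least $1-K^2q(\log P)$.

The retained gains are i.i.d.\ and circularly symmetric, with second moment in $[1,2]$. After normalization, their value of $\kappa$ is at least $-D(P)-1/2$. By Theorem~\ref{th:rate}(a), each user achieves $\log P-K^2q(\log P)\log P-O(1+D(P))$. Since $q(\log P)\log P\le D(P)$, comparison with \eqref{eq:cut} finishes the proof.

\subsection{Approximate Capacity for $K=L=2$}\label{sec:two}
We prove Theorem~\ref{th:two}. For both fading laws, Jensen's inequality gives
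\begin{equation}\label{eq:low}
\Rm\le\log(1+4P+2P^2).
\end{equation}

\subsubsection{Uniform phase fading}
By \eqref{eq:low} we may assume $P>1$. Here $\kappa=0$, $r=2$, and $\Delta=2-2\cos\theta$ with $\theta$ uniform. For $\alpha,\beta>0$, Jensen's formula gives
\[
\E\log(\alpha\Delta+\beta)=2\log\frac{\sqrt\beta+\sqrt{\beta+4\alpha}}2 .
\]
In particular, $\Rm=2\log[(1+2P+\sqrt{1+4P})/2]$. Let $b\in(0,1)$ solve $Pb^2=3-2b$, and set $\tau=1/(1-b)$. Then $(P\Delta+2+\tau)/(P\tau)=(1-b)\Delta+b^2$, which has expected logarithm zero. Every larger $\tau$ is therefore admissible in \eqref{eq:two}, and each user achieves all rates below $-2\log b$. Since $b^2(1+4P)=b^2-8b+12\le(4-b)^2$,
\[
\Rm-\Cs\le2\log\frac{b^2(1+2P+\sqrt{1+4P})}2\le2\log\frac{b^2+6-4b+b(4-b)}2=2\log3 .
\]

\subsubsection{Rayleigh fading}
By \eqref{eq:low} we may assume $P\ge5/3$, so that $\tau_0:=2+1/P\le2.6$. We work in nats. Resolve the first column of $\mb H$ into components orthogonal and parallel to the second. Their squared norms $X,X'$ are independent unit exponentials, independent of $r$, and $\Delta=rX$. Also $\E\ln\Delta=1-2\gamma$.

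Put $\mu(\tau):=\E\ln(P\Delta+r+\tau)$. From $\ln(x/y)\le(x-y)/y$,
\begin{equation}\label{eq:mu}
\Rm-\ln P-\mu(\tau_0)\le\E\frac{X+X'-2}{PrX+r+\tau_0}\le0 .
\end{equation}
The last step holds because the numerator has mean zero and increases with $X$, while the reciprocal of the denominator decreases with $X$.

Let $\tau$ be the largest number in $(0,\tau_0]$ with $\mu(\tau)\ge\ln(P\tau)-\gamma$. Since $\mu\ge\ln P+1-2\gamma$, we have $\tau\ge\tau_1:=e^{1-\gamma}$. Each user can approach the rate $\mu(\tau)-\E\ln(r+\tau)$. This follows from \cite[Theorem 1]{JWG} if $\tau=\tau_0$, and from \eqref{eq:two} otherwise. With \eqref{eq:mu}, we get
\[
\Rm-\Cs\le\mu(\tau_0)-\mu(\tau)+g(\tau),\qquad g(\tau):=\gamma+\ln\tau+2\E\ln(1+r/\tau).
\]
If $\tau<\tau_0$, then $\mu(\tau)=\ln(P\tau)-\gamma$, that is, $\E\ln[1+(r+\tau)/(P\Delta)]=\ln(\tau/\tau_1)$. Using $\ln(1+sx)\le s\ln(1+x)$ with $s=\tau_0/\tau$,
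\[
\mu(\tau_0)-\mu(\tau)\le\Big(\frac{\tau_0}\tau-1\Big)\Big(\frac\tau{\tau_1}-1\Big)\le\big(\sqrt{\tau_0/\tau_1}-1\big)^2<0.10 .
\]
Finally, $g$ is convex in $\ln\tau$, and $\E\ln(1+r/\tau)=1+(1-\tau)e^\tau E_1(\tau)$, where $E_1$ is the exponential integral. The endpoint values $g(\tau_1)\approx2.534$ and $g(2.6)\approx2.591$ give $g(\tau)<2.60$. The gap is thus below $2.70$ nats, which is less than $3.9$ bits.

\subsection{Capacity as $L\to\infty$}\label{sec:large}
We prove Theorem~\ref{th:large} with amplify-and-forward relaying. The matrices $\mb G$ and $\mb H^\dagger$ have the same law. Partition the matrix space into finitely many cells, and pair slots in which $\mb G$ and $\mb H^\dagger$ lie in the same cell, as is done for a different map in \cite{JWG}. Refining the partition and using \eqref{eq:cont}, we may compute rates as if $\mb G=\mb H^\dagger$.

Fix a large $B$. Let $\chi_l$ indicate that all entries in row $l$ of $\mb H$ have modulus at most $B$, and put $m_B:=\E[\chi_l|h_{l,i}|^2]$. Let $\mb\Phi$ be the $L\times K(K-1)$ matrix whose row $l$ lists $\chi_lh_{l,i}\overline{h_{l,j}}$ for $i\ne j$. Its rows are i.i.d.\ and bounded. By circular symmetry, they have mean zero and covariance a positive multiple of $\mb I$.

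Let $\mb\Pi$ be the orthogonal projection onto the column space of $\mb\Phi$, and set $\mb d:=\boldsymbol\chi-\mb\Pi\boldsymbol\chi$. Since $\mb\Phi^\dagger\mb d=0$ and $d_l=0$ whenever $\chi_l=0$, the matrix $\mb H^\dagger\diag(\mb d)\mb H$ is diagonal. Relay $l$ forwards $\beta d_ly_{R,l}$, where $\beta^2=P/(1+KB^2P)$. Symmetry and $\|\mb d\|^2\le L$ give $\E|d_l|^2\le1$, so the power constraint holds. Destination $i$ sees no interference, and
\[
\mathrm{SNR}_i=\frac{P\beta^2\big|\sum_ld_l|h_{l,i}|^2\big|^2}{1+\beta^2\sum_l|d_l|^2|h_{l,i}|^2}.
\]

Fix a small $\epsilon>0$. By Hoeffding's inequality, outside an event of probability $e^{-\Omega(L)}$,
\[
\|\mb\Pi\boldsymbol\chi\|^2\le\frac{\|\mb\Phi^\dagger\boldsymbol\chi\|^2}{\lambda_{\min}(\mb\Phi^\dagger\mb\Phi)}\le\epsilon^2L,\qquad\Big|\sum_l\chi_l|h_{l,i}|^2-Lm_B\Big|\le\epsilon L .
\]
These bounds imply
\[
\mathrm{SNR}_i\ge\frac{P\beta^2L^2(m_B-\epsilon-B^2\epsilon)^2}{1+\beta^2L(\sqrt{m_B+\epsilon}+B\epsilon)^2}.
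\]
Ignoring the exceptional event costs a rate of $e^{-\Omega(L)}\log L=o(1)$. Letting $L\to\infty$ and then $\epsilon\to0$ gives $\liminf_L[\Cs-K\log(1+LP)]\ge K\log m_B$. Since $m_B\to1$ as $B\to\infty$, this matches \eqref{eq:cut}.

\section{Conclusion}\label{sec:end}
Matching fading matrices to conjugate algebraic integers lets distributed relays neutralize interference at a cost that does not grow with SNR, for any number of users. For circularly symmetric fading with $K=L\ge3$, the condition under which this works is exactly the condition under which the cut-set bound is tight up to a constant.

We have not shown that the constants for finite $L$ are optimal. In particular, we do not know whether the Rayleigh gap can be made $O(K)$, or whether the gap for $K=L=2$ stays positive as $P\to\infty$. The exact condition for a bounded gap also remains open for $K=2$, for $K\ne L$, and for laws without circular symmetry.

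\section*{Appendix I\\Algebraic Integers With Prescribed Conjugates}
For a law $\mu$ on $\mathbb C$, write $U_\mu(z):=\int\log|x-z|\,d\mu(x)$ and $\kappa(\mu):=\inf_zU_\mu(z)$. The \emph{root law} of a polynomial is the uniform law on its roots, counted with multiplicity. We use two standard facts. For laws supported in a fixed disc, weak convergence implies convergence of the potentials in $L^1_{\rm loc}$. Also, $U_\mu$ determines $\mu$ through its distributional Laplacian.

\begin{lemma}\label{lem:fs}
Let $\Sigma_F=\{\sigma_1,\dots,\sigma_n\}$, and let $\mu_1,\dots,\mu_n$ be tame laws with $\sum_s\kappa(\mu_s)>0$. For every $\eta>0$ there is a monic irreducible $\Gamma\in\OF[x]$ such that, for each $s$, the root law of $\sigma_s\Gamma$ and $\mu_s$ have a coupling $(X,X')$ with $\E\log(1+|X-X'|)<\eta$.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: Truncation.} Let $\mu'$ be $\mu=\mu_s$ conditioned on $|x|\le R$. Projecting $z$ onto this disc decreases its distance to every point of the disc. So the infimum of $U_{\mu'}$ may be taken over $|z|\le R$. For such $z$,
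\[
\mu(|x|\le R)\,U_{\mu'}(z)\ge\kappa(\mu)-\int_{|x|>R}\log(2|x|)\,d\mu(x).
\]
For large $R$, truncation thus preserves the hypothesis. By tameness it also has arbitrarily small coupling cost. We may therefore assume that all $\mu_s$ have compact support.

\emph{Step 2: A polynomial over $F$.} Put $R_s:=2^{\kappa(\mu_s)-\epsilon}$, with $\epsilon>0$ so small that $\prod_sR_s>1$. The image of $F$ is dense in $\mathbb C^n$. Hence there are monic $Q_d\in F[x]$ of degree $d$ such that the roots of $\sigma_sQ_d$ lie in a fixed disc and their laws tend to $\mu_s$ as $d\to\infty$. Then $d^{-1}\log|\sigma_sQ_d|\to U_{\mu_s}$ in $L^1_{\rm loc}$. Since $U_{\mu_s}\ge\log R_s+\epsilon$, the uniformly bounded sets
\[
\mathcal B_{s,d}:=\{x:|\sigma_sQ_d(x)|<R_s^d\}
\]
have area tending to zero.

\emph{Step 3: Making the coefficients integral.} Fix $d$ and write $Q=Q_d$. We find $M$ and a monic irreducible $\Gamma\in\OF[x]$ of degree $dM$ such that, for all $s$,
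\begin{equation}\label{eq:close}
|\sigma_s\Gamma-(\sigma_sQ)^M|\le\tfrac12|\sigma_sQ|^M\quad\text{outside }\mathcal B_{s,d}.
\end{equation}

Fix a nonzero prime ideal $\mathfrak p\subset\OF$. There is a constant $C$ with the following property. For all positive $t_1,\dots,t_n$ with product one, every point of $\mathbb C^n$ is within $Ct_s$, in each coordinate $s$, of the image of a single element of $\mathfrak p^2$. Indeed, Dirichlet's unit theorem gives a unit $u$ with $|\sigma_su|$ within a fixed factor of $t_s$ for all $s$. Multiplication by $u$ preserves the lattice $\mathfrak p^2$, which has a finite covering radius.

Put $\theta:=(\prod_sR_s^d)^{1/n}>1$, and let $j_0$ be a large integer. Choose $M>j_0$ such that the coefficients of $Q^M$ in degrees $d(M-j_0),\dots,dM-1$ lie in $\mathfrak p$. Any sufficiently divisible $M$ works. To see this, write $Q=x^d+Q_0$. Only the terms $\binom Mex^{d(M-e)}Q_0^e$ with $1\le e\le dj_0$ reach those degrees, and $\binom Me$ is a multiple of $M/e$ when $e$ divides $M$. Now set
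\[
\Gamma:=Q^M+\sum_{j=j_0+1}^M\sum_{i=0}^{d-1}c_{ji}\,x^iQ^{M-j}.
\]
The polynomials $x^iQ^{M-j}$ are monic, with one in each degree below $d(M-j_0)$. Choose the $c_{ji}\in F$ in order of decreasing degree, so that each of these coefficients of $\Gamma$ lies in $\mathfrak p$ and the constant coefficient lies in $\mathfrak p\setminus\mathfrak p^2$. Each choice only has to reach a given coset of $\mathfrak p^2$, so we can ensure $|\sigma_sc_{ji}|\le C(R_s^d/\theta)^j$. Eisenstein's criterion shows that $\Gamma$ is irreducible.

Outside $\mathcal B_{s,d}$ we have $|x^i|\le C'|\sigma_sQ(x)|$ for $i<d$, where $C'$ does not depend on $j_0$ or $M$. There,
\[
\frac{|\sigma_s\Gamma-(\sigma_sQ)^M|}{|\sigma_sQ|^M}\le dCC'R_s^d\sum_{j>j_0}\theta^{-j}.
\]
This is at most $1/2$ for large $j_0$, which proves \eqref{eq:close}.

\emph{Step 4: Convergence.} By \eqref{eq:close}, the roots of $\sigma_s\Gamma$ lie in $\mathcal B_{s,d}$. Outside that set, the potential of their law differs from $d^{-1}\log|\sigma_sQ_d|$ by at most $1/d$. So, as $d\to\infty$, every weak limit point of these root laws has potential $U_{\mu_s}$ almost everywhere and equals $\mu_s$. Weak convergence on a fixed disc provides the required coupling.
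\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:alg}]
List the entries of $\mb X$ as $\xi_1,\xi_2,\dots$. Start with $F_0=\mathbb Q(\sqrt{-1})$ if $J$ is constant, and with $F_0=\mathbb Q(\sqrt{-1},\sqrt2)$ otherwise. Identify $J$ with a uniform element $\sigma^{(0)}$ of $\Sigma_{F_0}$.

Suppose that $\sigma^{(j-1)}$ is uniform on $\Sigma_{F_{j-1}}$ and is a function of $J,\xi_1,\dots,\xi_{j-1}$ and independent randomness. Let $\mu_s$ be the law of $\xi_j$ given $\sigma^{(j-1)}=\sigma_s$. The average of the numbers $\kappa(\mu_s)$ is
\[
\kappa(\xi_j\mid\sigma^{(j-1)})\ge\kappa(\xi_j\mid J,\xi_1,\dots,\xi_{j-1})>0 .
\]
Apply Lemma~\ref{lem:fs} with tolerance $\eta/K^2$. Let $\alpha_j$ be a root of $\Gamma$, and put $F_j:=F_{j-1}(\alpha_j)$. Then $\alpha_j$ is an algebraic integer, and the extensions of $\sigma_s$ to $F_j$ correspond bijectively to the roots of $\sigma_s\Gamma$. Let $\Sigma_{F_j}$ consist of all these extensions.

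Given $(\sigma^{(j-1)},\xi_j)$, draw an extension $\sigma^{(j)}$ according to the coupling of Lemma~\ref{lem:fs}, using fresh randomness. It is uniform on $\Sigma_{F_j}$ and satisfies $\E\log(1+|\sigma^{(j)}\alpha_j-\xi_j|)<\eta/K^2$. It also agrees with $\sigma^{(j-1)}$ on the earlier entries. After $K^2$ steps, the $\alpha_j$ form the required matrix $\mb A$.
\end{IEEEproof}

\section*{Appendix II\\Entries of an Inverse Gaussian Matrix}
We prove (F3). By symmetry it suffices to treat $t:=[\mb S^{-1}]_{K,K}$. Let $u:=S_{K,K}$, and write the last column and last row of $\mb S$ as $u\mb p$ and $u\mb q^T$. Then
\[
\mb S=\begin{bmatrix}\mb C&0\\0&0\end{bmatrix}+u\,\mb p\mb q^T,
\]
where $\mb C$ is the Schur complement of $u$. By block inversion, the entries of $\mb S^{-1}$ other than $t$ determine, and are determined by, $Z:=(\mb C,\mb p,\mb q)$. Moreover, $t-1/u$ is a function of $Z$.

The change of variables from $(Z,u)$ to $\mb S$ has real Jacobian $|u|^{4(K-1)}$. So the density of $u$ given $Z$ has the form $|f(u)|^2e^{-\beta|u|^2}$, where $f$ is entire and $\beta=\|\mb p\|^2\|\mb q\|^2$. Any such density is at most $\beta/\pi$. To check this at $u_0$, apply the sub-mean value inequality to $|f(u_0+z)e^{-\beta\bar u_0z}|^2$ with weight $(\beta/\pi)e^{-\beta|z|^2}$.

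The density $g_Z$ of $t$ given $Z$ therefore satisfies $g_Z(t)\le|u|^4\beta/\pi=\|u\mb p\|^2\|u\mb q\|^2/\pi$. Taking expectations gives $\E\int g_Z^2=\E g_Z(t)\le(K^2+1)/\pi$. Also $\int_{|x|<\delta}\ln^2(\delta/|x|)\,dx=\pi\delta^2/2$. For any function $\zeta$, the Cauchy--Schwarz inequality now yields
\[
\E\ln^+\frac\delta{|t-\zeta(Z)|}\le\delta\sqrt{\frac{K^2+1}2}\le\delta K .
\]
With $\delta=1/K$, we conclude that $\E\ln|t-\zeta(Z)|\ge-\ln K-1>-\ln(3K)$.

\begin{thebibliography}{99}
\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Approximate ergodic capacity of a class of fading 2-user 2-hop networks,'' arXiv:1210.2182, 2012.
\bibitem{SA} I. Shomorony and A. S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: `Everyone gets the entire cake','' arXiv:1210.2143, 2012.
\bibitem{RW} B. Rankov and A. Wittneben, ``Spectral efficient protocols for half-duplex fading relay channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~25, 2007.
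\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{JCJ} S.-W. Jeon, S.-Y. Chung, and S. A. Jafar, ``Degrees of freedom region of a class of multisource Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Gou} T. Gou, S. A. Jafar, C. Wang, S.-W. Jeon, and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{SA2} I. Shomorony and A. S. Avestimehr, ``A generalized cut-set bound for deterministic multi-flow networks and its applications,'' arXiv:1404.4995, 2014.
\bibitem{NNW} U. Niesen, B. Nazer, and P. Whiting, ``Computation alignment: Capacity approximation without noise accumulation,'' arXiv:1108.6312, 2011.
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
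\bibitem{BNOP} H. B\"olcskei, R. U. Nabar, \"O. Oyman, and A. J. Paulraj, ``Capacity scaling laws in MIMO relay networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~5, 2006.
\bibitem{LCL} S. Lyu, A. Campello, and C. Ling, ``Ring compute-and-forward over block-fading channels,'' arXiv:1805.02073, 2018.
\bibitem{KP} D. Krithivasan and S. S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{KZ} Y. Kochman and R. Zamir, ``Joint Wyner--Ziv/dirty-paper coding by modulo-lattice modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{LB} C. Ling and J.-C. Belfiore, ``Achieving AWGN channel capacity with lattice Gaussian coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{CDL} A. Campello, D. Dadush, and C. Ling, ``AWGN-goodness is enough: Capacity-achieving lattice codes based on dithered probabilistic shaping,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
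\bibitem{FS} M. Fekete and G. Szeg\H{o}, ``On algebraic equations with integral coefficients whose roots belong to a given point set,'' \emph{Math. Z.}, vol.~63, 1955.
\bibitem{Cantor} D. G. Cantor, ``On an extension of the definition of transfinite diameter and some applications,'' \emph{J. Reine Angew. Math.}, vol.~316, 1980.
\bibitem{Smith} A. Smith, ``Algebraic integers with conjugates in a prescribed distribution,'' arXiv:2111.12660, 2021.
\bibitem{OS} B. J. Orloski and N. Talebizadeh Sardari, ``Limiting distributions of conjugate algebraic integers,'' arXiv:2302.02872, 2023.
\bibitem{GSV} N. Gargava, V. Serban, and M. Viazovska, ``Moments of the number of points in a bounded set for number field lattices,'' arXiv:2308.15275, 2023.
\end{thebibliography}
\end{document}
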